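# A short proof of the fractional Fokker–Planck equation for SDEs driven by stable noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schertzer, Larchevêque, Duan, Yanovsky and Lovejoy derived a fractional Fokker–Planck equation for the law of a nonlinear SDE driven by a stable Lévy motion. We give a short rigorous proof. It uses independence of increments, the definition of the Itô integral, and one sign argument. It does not use Itô's formula, the Lévy–Itô decomposition, the Lévy measure, or any moment or tail estimate. The coefficients may be discontinuous, degenerate and of arbitrary growth. The same proof covers every Lévy noise in every dimension.

## 1. The theorem

Let $0<\alpha\le2$, $|\beta|\le1$, $\gamma\in\mathbb R$ and $D\ge0$, with $\alpha\ne1$ or $\beta=0$. Put $\kappa=\beta\tan(\pi\alpha/2)$, with $\kappa=0$ when $\alpha=1$. Let $L$ be the stable Lévy motion with $E e^{ikL_t}=e^{t\psi(k)}$, where

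$$\psi(k)=i\gamma k-D\,\ell(k),\qquad \ell(k)=|k|^\alpha(1-i\kappa\operatorname{sgn}k).$$

For Borel functions $m$ and $\sigma\ge0$, consider the Itô equation

$$dX_t=m(X_{t-},t)\,dt+\sigma(X_{t-},t)\,dL_t,\qquad X_0=x_0. \tag{1}$$

Let $X$ be any càdlàg solution on $[0,\infty)$, weak or strong, and let $p_t$ be the law of $X_t$. This is the transition probability $p(\cdot,t\,|\,x_0,t_0)$, with time shifted so that $t_0=0$.

The main theorem of [1], its Proposition 1, says that

$$\partial_tp=-\partial_x(bp)-D\,\Lambda(\sigma^\alpha p), \tag{2}$$

where

$$b=m+\gamma\sigma,\qquad \Lambda=(-\Delta)^{\alpha/2}+\kappa\,\partial_x(-\Delta)^{(\alpha-1)/2}.$$

As usual, $(-\Delta)^{s/2}$ multiplies $e^{ikx}$ by $|k|^s$. So $\Lambda$ multiplies $e^{ikx}$ by $\ell(-k)$, and its transpose $\Lambda^*$ multiplies it by $\ell(k)$. Since $\sigma$ may vanish, $p_t$ need not have a density, and (2) must be read against test functions.

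**Theorem 1.** *Suppose that for every $t>0$ and every compact set $K$,*

$$\int_0^t\!\int_K\big(|b|+D\sigma^\alpha\big)(x,s)\,p_s(dx)\,ds<\infty. \tag{3}$$

*Then (2) holds with initial value $\delta_{x_0}$. That is, for all $f\in C_c^\infty(\mathbb R)$ and $t\ge0$,*

$$\int f\,dp_t-f(x_0)=\int_0^t\!\int\big[\,b(x,s)f'(x)-D\sigma(x,s)^\alpha\Lambda^*f(x)\big]\,p_s(dx)\,ds, \tag{4}$$

*and the integral converges absolutely.*

Condition (3) says only that the two measures differentiated in (2) are locally finite. It is automatic when $m$ and $\sigma$ are locally bounded, and in particular under the classical Lipschitz and growth conditions.

As in [1], what is proved is that the law satisfies (2). Uniqueness for (2) is a separate question, on which [1] only remarks. It fails for general measurable coefficients: with $\sigma=0$ and $m=2|x|^{1/2}$, both $\delta_0$ and $\delta_{t^2}$ are solutions.

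## 2. Earlier proofs, and what is new

**Formal derivations.** The argument of [1] and the shorter one of Denisov, Horsthemke and Hänggi [2] use characteristic functions. Both replace an increment of $X$ by one Euler step and average over the starting point, without estimating the error. There is a real obstacle here: even for Lipschitz $\sigma$, the measure $\sigma^\alpha p$ that they Fourier transform can have infinite mass (§4.2).

**The standard rigorous proof.** The simplest rigorous route I know has four parts.

1. Decompose $L$ by the Lévy–Itô theorem.
2. Apply Itô's formula with jumps, compensate the jumps, and discard the martingale terms. This gives the generator [3, §6.7], [4].
3. Rescale the resulting singular integral and identify it, or its adjoint, with a fractional derivative.
4. If $\sigma$ is unbounded, control the nonlocal term at infinity by a growth assumption.

Jourdain, Méléard and Woyczynski [5] compute the adjoint in the symmetric case. Zhang, Wang, Huang, Duan and Li [6] treat the skewed case, for nonvanishing, strictly monotone, Lipschitz $\sigma$ with $|\sigma|^\alpha\in C^1$. Schilling and Schnurr [7] compute the Fourier symbol for general Lévy noise and locally Lipschitz coefficients of linear growth.

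Röckner, Xie and Zhang [8] study the converse problem with rough coefficients. They point out that local integrability of the coefficients does not evidently make the nonlocal term integrable. They therefore add a global condition to their definition of a solution, and verify it from a growth bound.

**What is new.** We replace parts 1–3 by the identity $e^{t\lambda}-1=\int_0^t\lambda e^{s\lambda}ds$, which gives an exact formula for step integrands. We replace part 4 by a sign argument: outside the support of a nonnegative test function the generator is nonnegative, so monotone convergence applies.

The proof has no remainder terms and no case distinctions in $\alpha$ or $\beta$. It also gives more, since integrability at infinity becomes a conclusion. I know of no earlier statement of the theorem under (3) alone.

The individual tools are classical. Passing from step integrands to general ones is Itô's method. Identity (9) below is the expectation of a well-known martingale [9, Theorem II.2.42], usually obtained from Itô's formula. Related exponential identities for stable integrals appear in [10]. Property (6) is the positive maximum principle, associated with Courrège.

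## 3. The proof

### Setting

It shortens the notation to treat $Z_t=(t,L_t)$ as a single noise. So let $Z$ be any Lévy process in $\mathbb R^r$, on a filtered space satisfying the usual conditions. For $u\le s$, the increment $Z_s-Z_u$ is independent of $\mathcal F_u$, and

$$E e^{i\xi\cdot(Z_s-Z_u)}=e^{(s-u)\Psi(\xi)}.$$

The exponent $\Psi$ is continuous, with $\Psi(0)=0$, $\operatorname{Re}\Psi\le0$ and $|\Psi(\xi)|\le C(1+|\xi|^2)$. For $Z_t=(t,L_t)$, these standard properties are visible from the formula for $\psi$.

Integrands are predictable processes with values in the real $d\times r$ matrices. We use only the three stages in the definition of the Itô integral (see [3], [11] and §4.1).

- **(I1)** A *step process* equals a bounded $\mathcal F_u$-measurable matrix $a$ on each interval $(u,v]$ of a finite deterministic partition. For $s\in[u,v]$, its integral over $(u,s]$ is $a(Z_s-Z_u)$.
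- **(I2)** On $[0,t]$, a bounded predictable $H$ is the $ds\otimes P$-a.e. limit of uniformly bounded step processes $H^n$. Then $\int_0^sH^n\,dZ\to\int_0^sH\,dZ$ in probability for each $s$.
- **(I3)** For a general $Z$-integrable $H$, the same convergence holds with $H^n=H1_{\{|H|\le n\}}$.

As always, stopping the integral at a stopping time $\tau$ amounts to replacing $H_s$ by $H_s1_{\{s\le\tau\}}$.

### The operator with frozen coefficients

Test functions are real. Write $f\in C_c^\infty(\mathbb R^d)$ as $f(x)=\int e^{ik\cdot x}\hat f(k)\,dk$. For a matrix $a$, put

$$G_af(x)=\int\Psi(a^{\mathsf T}k)\,e^{ik\cdot x}\hat f(k)\,dk,\qquad N(a)=\sup_k\frac{|\Psi(a^{\mathsf T}k)|}{1+|k|^2}.$$

The function $N$ is Borel and locally bounded, and $N(0)=0$. We need two properties of $G_a$:

$$|G_af(x)|\le C_f\,N(a), \tag{5}$$

$$G_af(x)\ge0\quad\text{if } f\ge0\text{ and }f(x)=0. \tag{6}$$

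The first holds with $C_f=\int(1+|k|^2)|\hat f(k)|\,dk$. For the second, Fubini's theorem gives

$$\frac{Ef(x+aZ_\varepsilon)-f(x)}{\varepsilon}=\int\frac{e^{\varepsilon\Psi(a^{\mathsf T}k)}-1}{\varepsilon}\,e^{ik\cdot x}\hat f(k)\,dk.$$

The fraction on the right has modulus at most $|\Psi(a^{\mathsf T}k)|$, so the right side tends to $G_af(x)$ as $\varepsilon\downarrow0$. The left side then shows that $G_af$ is real and satisfies (6).

### The forward equation

**Theorem 2.** *Let $h$ be a Borel matrix-valued function, and let $X$ be a càdlàg adapted solution of $dX_t=h(X_{t-},t)\,dZ_t$ in $\mathbb R^d$. Put $A_sf(x)=G_{h(x,s)}f(x)$. Suppose that for every $t>0$ and every compact set $K$,*

$$E\int_0^tN\big(h(X_s,s)\big)\,1_K(X_s)\,ds<\infty. \tag{7}$$

*Then for all $f\in C_c^\infty(\mathbb R^d)$ and $t\ge0$, we have $E\int_0^t|A_sf(X_s)|\,ds<\infty$ and*

$$Ef(X_t)-Ef(X_0)=E\int_0^tA_sf(X_s)\,ds. \tag{8}$$

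**Proof.**

*Step 1: exponentials.* Let $H$ be $Z$-integrable with $E\int_0^tN(H_s)\,ds<\infty$, and let $Y_s=X_0+\int_0^sH\,dZ$. We claim that for every $k$,

$$Ee^{ik\cdot Y_t}-Ee^{ik\cdot Y_0}=E\int_0^t\Psi(H_s^{\mathsf T}k)\,e^{ik\cdot Y_s}\,ds. \tag{9}$$

First let $H$ be a step process, equal to $a$ on $(u,v]$. Put $\lambda=\Psi(a^{\mathsf T}k)$, which is bounded and $\mathcal F_u$-measurable. By (I1) and independence of increments,

$$E\big[e^{ik\cdot Y_s}\,\big|\,\mathcal F_u\big]=e^{ik\cdot Y_u}e^{(s-u)\lambda},\qquad u\le s\le v.$$

Multiply the identity $e^{(v-u)\lambda}-1=\int_u^v\lambda e^{(s-u)\lambda}ds$ by $e^{ik\cdot Y_u}$ and take expectations. This gives

$$Ee^{ik\cdot Y_v}-Ee^{ik\cdot Y_u}=E\int_u^v\lambda\,e^{ik\cdot Y_s}\,ds.$$

Summing over the partition proves (9) for step processes.

Now pass to the limit in (9), first along (I2) and then along (I3). In both cases $H^n\to H$ almost everywhere, and $Y^n_s\to Y_s$ in probability for each $s$. So the left sides converge, and the integrands on the right converge in $ds\otimes P$-measure. These integrands are dominated by a constant in the first case, and by $(1+|k|^2)N(H_s)$ in the second. This proves (9).

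*Step 2: stopping.* Let $\tau_n=\inf\{s:|X_s|>n\}$. Càdlàg paths are locally bounded, so $\tau_n\uparrow\infty$. Take

$$H_s=h(X_{s-},s)1_{\{s\le\tau_n\}},\qquad\text{so that}\qquad Y_s=X_{s\wedge\tau_n}.$$

We have $|X_s|\le n$ for $s<\tau_n$, and $X_{s-}=X_s$ for all but countably many $s$. Hence $E\int_0^tN(H_s)\,ds<\infty$ by (7). Multiply (9) by $\hat f(k)$ and integrate in $k$. Fubini's theorem applies, with the bound $(1+|k|^2)|\hat f(k)|N(H_s)$, and gives

$$Ef(X_{t\wedge\tau_n})-Ef(X_0)=E\int_0^{t\wedge\tau_n}g_s\,ds,\qquad g_s:=A_sf(X_s). \tag{10}$$

*Step 3: the sign argument.* Every test function is a difference of two nonnegative ones. Indeed, $f=(f+\chi)-\chi$, where $\chi\ge0$ is a test function equal to $\|f\|_\infty$ on $\operatorname{supp}f$. So we may assume $f\ge0$.

Let $K=\operatorname{supp}f$. By (6), $g_s\ge0$ whenever $X_s\notin K$. By (5), the negative part of $g_s$ therefore satisfies

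$$g_s^-\le C_f\,N\big(h(X_s,s)\big)1_K(X_s).$$

Thus $E\int_0^tg_s^-\,ds<\infty$ by (7).

Let $n\to\infty$ in (10). By monotone convergence for $g^+$ and for $g^-$, the right side tends to $E\int_0^tg_s^+\,ds-E\int_0^tg_s^-\,ds$. By bounded convergence, the left side tends to the finite number $Ef(X_t)-Ef(X_0)$. Hence $g^+$ is integrable too, and (8) holds. ∎

### Proof of Theorem 1

Take $Z_t=(t,L_t)$ and $h=(m,\sigma)$. Since $\sigma\ge0$, we have $\ell(\sigma k)=\sigma^\alpha\ell(k)$. Therefore

$$\Psi(h^{\mathsf T}k)=imk+\psi(\sigma k)=ibk-D\sigma^\alpha\ell(k).$$

It follows that

$$A_sf=bf'-D\sigma^\alpha\Lambda^*f\qquad\text{and}\qquad N(h)\le|b|+(1+|\kappa|)D\sigma^\alpha.$$

So (3) implies (7), and (8) is (4). ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. No difficulty is hidden in (I2)

The approximating step processes exist because the sets $(u,v]\times F$, with $F\in\mathcal F_u$, generate the predictable $\sigma$-field on $(0,t]\times\Omega$.

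The convergence of their integrals follows from the step case of (9). Applied to $H^n-H^j$, with initial value $0$, it gives

$$\Big|E\exp\Big(ik\cdot\int_0^t(H^n-H^j)\,dZ\Big)-1\Big|\le E\int_0^t\big|\Psi\big((H^n_s-H^j_s)^{\mathsf T}k\big)\big|\,ds.$$

The right side tends to $0$ as $n,j\to\infty$, by bounded convergence. So the integrals are Cauchy in probability. Interlacing two approximating sequences shows that the limit depends only on $H$.

### 4.2. Why Steps 2 and 3 are needed

Take $\alpha<2$, $m=\beta=\gamma=x_0=0$, $D=1$ and $\sigma(x)=1+|x|$. The coefficients are Lipschitz, so (1) has a unique solution [11, Ch. V]. We claim that

$$E\int_0^t\sigma(X_s)^\alpha\,ds=\infty\qquad\text{for every }t>0.$$

Otherwise there is $u\in(0,t]$ with $E|X_u|^\alpha<\infty$, and (9) applies to $X$ itself. Its real part reads

$$E\,\frac{1-\cos kX_u}{|k|^\alpha}=E\int_0^u\sigma(X_s)^\alpha\cos(kX_s)\,ds.$$

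As $k\to0$, the right side has a limit that is at least $u$. The left side tends to $0$ by dominated convergence, because $1-\cos y\le2|y|^\alpha$ and $\alpha<2$. This is a contradiction.

So $\sigma^\alpha p$ has infinite mass on every strip $\mathbb R\times[0,t]$. Theorem 1 nevertheless applies.

### 4.3. The differential form

Let $\chi\ge0$ be a test function equal to $1$ on $\operatorname{supp}f$. Applying (6) to $\|f\|_\infty\chi\pm f$ gives

$$|G_af(x)|\le\|f\|_\infty\,G_a\chi(x)\qquad\text{for }x\notin\operatorname{supp}\chi. \tag{11}$$

Together with (5) and the integrability of $A_s\chi(X_s)$, this shows that the right side of (4) is continuous in $f$ for the test function topology. Thus (2) is an identity of distributions. If $p$ has a density for which both sides are continuous functions, it holds pointwise.

By (4), the function $t\mapsto\int f\,dp_t$ has derivative $\int A_tf\,dp_t$ for almost every $t$. This holds for *every* $t$ if $m$ and $\sigma$ are continuous and $\sigma\le C(1+|x|)$.

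To see this, put $f_x(y)=f(|x|y)$. For large $|x|$, this function is supported in $[-\frac12,\frac12]$, and by scaling

$$|x|^\alpha\Lambda^*f(x)=\Lambda^*f_x(\operatorname{sgn}x).$$

Apply (11) to $f_x$ and $G_{(-\gamma,1)}=-D\Lambda^*$, with a fixed $\chi$ supported in $(-1,1)$. It shows that $D|x|^\alpha\Lambda^*f(x)$ is bounded. Hence $A_tf(x)$ is continuous, and bounded on bounded time intervals. Like $L$, the process $X$ almost surely does not jump at a given time. So $t\mapsto E\,A_tf(X_t)$ is continuous, as required.

### 4.4. Other cases

Theorem 2 is a precise form, for Lévy-driven SDEs, of the principle in [1, Proposition 2] that the cumulant function of the increments generates the forward equation. Condition (7) holds for all locally bounded coefficients, so in the following cases one only has to read off the symbol.

*Vector equations* [1, §7]. Let $\alpha\ne1$, and let $L$ be a stable vector process with spectral measure $\Sigma$, so that

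$$\psi(\xi)=i\gamma\cdot\xi-\int\ell_1(\xi\cdot u)\,\Sigma(du),\qquad \ell_1(y)=|y|^\alpha\big(1-i\tan\tfrac{\pi\alpha}2\operatorname{sgn}y\big).$$

Let $\Lambda_v^*$ be the operator with multiplier $\ell_1(k\cdot v)$. For a matrix-valued $\sigma$, equation (8) holds with

$$A_tf(x)=(m+\sigma\gamma)(x,t)\cdot\nabla f(x)-\int\Lambda^*_{\sigma(x,t)u}f(x)\,\Sigma(du).$$

If $\psi(\xi)=i\gamma\cdot\xi-D|\xi|^\alpha$, with any $\alpha\in(0,2]$, and $\sigma\ge0$ is scalar, the equation is

$$\partial_tp=-\operatorname{div}\big((m+\sigma\gamma)p\big)-D(-\Delta)^{\alpha/2}(\sigma^\alpha p).$$

*The case $\alpha=1$, $\beta\ne0$, excluded in* [1]. Here $\ell(k)=|k|+\frac{2i\beta}{\pi}k\log|k|$, so

$$\ell(\sigma k)=\sigma\ell(k)+\tfrac{2i\beta}{\pi}\,k\,\sigma\log\sigma.$$

Equation (2) therefore holds with $\Lambda$ the operator with multiplier $\ell(-k)$, and with the drift

$$b=m+\gamma\sigma-\tfrac{2}{\pi}D\beta\,\sigma\log\sigma,\qquad\text{where }0\log0=0.$$

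## References

[1] D. Schertzer, M. Larchevêque, J. Duan, V. V. Yanovsky, S. Lovejoy, *Fractional Fokker–Planck equation for nonlinear stochastic differential equations driven by non-Gaussian Lévy stable noises*, J. Math. Phys. 42 (2001), 200–212. References are to the version arXiv:math/0409486.

[2] S. I. Denisov, W. Horsthemke, P. Hänggi, *Generalized Fokker–Planck equation: derivation and exact solutions*, Eur. Phys. J. B 68 (2009); arXiv:0808.0274.

[3] D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.

[4] X. Sun, J. Duan, *Fokker–Planck equations for nonlinear dynamical systems driven by non-Gaussian Lévy processes*, J. Math. Phys. 53 (2012); arXiv:1202.2563.

[5] B. Jourdain, S. Méléard, W. Woyczynski, *Nonlinear SDEs driven by Lévy processes and related PDEs*, ALEA 4 (2008); arXiv:0707.2723.

[6] Y. Zhang, X. Wang, Q. Huang, J. Duan, T. Li, *Numerical analysis and applications of Fokker–Planck equations for stochastic dynamical systems with multiplicative α-stable noises*, arXiv:1811.05610.

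[7] R. L. Schilling, A. Schnurr, *The symbol associated with the solution of a stochastic differential equation*, Electron. J. Probab. 15 (2010); arXiv:0912.1458.

[8] M. Röckner, L. Xie, X. Zhang, *Superposition principle for non-local Fokker–Planck operators*, arXiv:1910.11022.

[9] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[10] J. Rosiński, W. A. Woyczyński, *On Itô stochastic integration with respect to p-stable motion: inner clock, integrability of sample paths, double and multiple integrals*, Ann. Probab. 14 (1986), 271–286.

[11] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
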